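\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introsplit}{Corollary~\ref{cor:split}}
\newtheorem*{intropairs}{Theorem~\ref{thm:pairs}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{An equivariant Laudenbach--Po\'enaru theorem for families}
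\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Laudenbach and Po\'enaru, there is only one way to fill $Y=\#^k(S^1\times S^2)$ with $X=\natural^k(S^1\times B^3)$. Meier and Scott gave a version of this theorem for orientation-preserving finite group actions. We extend their theorem from finite groups to compact Lie groups, and from a single manifold to smooth families.

Every equivariant bundle with fiber $Y$ bounds an equivariant bundle of linearly parted handlebodies, naturally in the base and in the group, and over a point this filling is unique. It follows that the restriction map $B\Diff^G(X)\to B\Diff^G(Y)$ has a section up to homotopy. In particular, restriction of equivariant diffeomorphisms to the boundary is split surjective on every homotopy group. We also fill equivariant families of unlinks with families of disk-tangles.
\end{abstract}

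\maketitle

\section{Introduction}

Let $Y=\#^k(S^1\times S^2)$ and $X=\natural^k(S^1\times B^3)$, where $k\geq0$. Laudenbach and Po\'enaru~\cite{LP} showed that the restriction map $\Diff(X)\to\Diff(Y)$ is onto. This is the reason that a diagram of a closed $4$--manifold need not record the $3$--handles and $4$--handles. Meier and Scott~\cite[Theorem~4.1]{MS} gave an equivariant version. It says that an orientation-preserving action of a finite group on $Y$ extends to a \emph{linearly parted} action on $X$, that is, one assembled from linear actions on $0$--handles and $1$--handles, and that this extension is unique rel-boundary.

Both theorems treat one manifold at a time. We show that the filling can be carried out coherently in any smooth family, and for any compact Lie group $G$. By a \emph{$G$--family} we mean an equivariant smooth fiber bundle $E\to B$. The group may act on the base in any way. As in~\cite{MS}, we ask that each stabilizer $G_b$ preserve the orientation of its fiber $E_b$.

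\begin{intromain}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item Every $G$--family $E\to B$ with fiber $Y$ is the fiberwise boundary of a $G$--family $W(E)\to B$ with fiber $X$ in which the action of each $G_b$ on its fiber is linearly parted. The interiors of the fibers carry an invariant smooth family of complete hyperbolic metrics.
\item The fillings can be chosen naturally: for every homomorphism $G'\to G$ of compact Lie groups and every equivariant smooth map $f\colon B'\to B$, the $G'$--families $W(f^*E)$ and $f^*W(E)$ are isomorphic rel-boundary.
\item Any two linearly parted fillings of a $G$--action on $Y$ are $G$--diffeomorphic rel-boundary.
\end{enumerate}
\end{intromain}

The theorem of Meier and Scott is the case in which $G$ is finite and $B$ is a point. Write $\Diff^G$ for the group of equivariant diffeomorphisms, and $\Diff^G_\partial$ for the subgroup fixing the boundary point-wise. Their uniqueness statement is equivalent to the surjectivity of $\pi_0\Diff^G(X)\to\pi_0\Diff^G(Y)$. Families give the following strengthening.

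\begin{introsplit}
For a linearly parted action of a compact Lie group $G$ on $X$, the map $B\Diff^G(X)\to B\Diff^G(Y)$ has a section up to homotopy. Hence, for every $i\geq0$, there is a split exact sequence of groups
$$1\to\pi_i\Diff^G_\partial(X)\to\pi_i\Diff^G(X)\to\pi_i\Diff^G(Y)\to1.$$
\end{introsplit}

For $G=1$ and $k\leq1$, this follows from Hatcher's computations of $\Diff(S^3)$ and $\Diff(S^1\times S^2)$~\cite{Ha83,Ha81}. For $k=0$, it follows from the equivariant Smale conjecture, proved by Chow and Li~\cite{CL} on the basis of work of Bamler and Kleiner~\cite{BK}; that theorem is our main external input. To our knowledge, the corollary is new for $k\geq2$ even when $G=1$. The closest work in that case is due to Boyd, Bregman, and Steinebrunner~\cite{BBS1,BBS2}. They prove that a space of sphere-systems is contractible, and they use it to describe $B\Diff^+(Y)$ as a homotopy colimit of spaces of handle-attachment data. Other versions of the classical theorem for a single manifold are due to Miller and Naylor~\cite{MN}, in the non-orientable case, and to Moussard~\cite{Mou}.

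A family need not contain a sphere-system defined over the whole base. We therefore construct local sphere-systems that are disjoint wherever their domains overlap. This step is an equivariant adaptation of Hatcher's method of generic levels and innermost-disk surgery~\cite{Ha81,Ha95}; see also~\cite{BBS1}. We then find a conformally flat structure on the fibers in which all these spheres are round. Each fiber becomes the boundary at infinity of a hyperbolic handlebody, which depends only on the conformal structure, and so these handlebodies form a bundle. Conformally flat metrics in families also play a central role in~\cite{BK}, and Schottky groups are a classical tool for studying finite group actions on handlebodies; see~\cite{MZ}. We do not use the theorem of Meier and Scott. In particular, we avoid a lemma in their proof that does not hold as stated; see Remark~\ref{rmk:gap}.

The conclusions cannot be strengthened in two natural ways. First, part~(3) fails over a general base. The group $\pi_0\Diff_\partial(S^1\times B^3)$ is non-trivial~\cite{BG}, so mapping tori give distinct fillings of the product family over a circle. Second, the section in Corollary~\ref{cor:split} cannot in general come from a homomorphic section of $\Diff^G(X)\to\Diff^G(Y)$, since Ghys~\cite{Gh} showed that there is none for $G=1$ and $X=B^4$.

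Meier and Scott also fill invariant unlinks with disk-tangles~\cite[Theorem~5.10]{MS}, and this too can be done in families. Call a pair $(X,\Dd)$ \emph{linear} if the disks of $\Dd$ are linear disks in distinct $0$--handles of a linear parting; see Definition~\ref{def:pair}.

\begin{intropairs}
Let $G$ be a compact Lie group, and let $L\subset Y$ be a non-empty unlink.
\begin{enumerate}
\item Every $G$--family of pairs with fiber $(Y,L)$ bounds a $G$--family of linear pairs.
\item An invariant disk-tangle $\Dd\subset X$ with boundary $L$ forms a linear pair if and only if its exterior is linearly parted. Any two linear pairs bounded by the same $G$--pair $(Y,L)$ are $G$--diffeomorphic rel-boundary.
\end{enumerate}
\end{intropairs}

\subsection*{Organization}
Section~\ref{sec:background} sets up families and collects what we need about round spheres. Section~\ref{sec:handlebodies} identifies linearly parted handlebodies with hyperbolic ones. Theorem~\ref{thm:main} and Corollary~\ref{cor:split} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:pairs} in Section~\ref{sec:pairs}. Section~\ref{sec:questions} lists some questions.

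\section{Background on families and compact group actions}
\label{sec:background}

The letters $G$ and $H$ denote compact Lie groups, and $H^0$ is the identity component of $H$. Actions are smooth but need not be faithful. A \emph{$G$--family} is an equivariant smooth fiber bundle $E\to B$ with compact fibers, over a possibly non-compact $G$--manifold without boundary. Fibers of dimension three or four are assumed to be orientable, with $G_b$ preserving the orientation of $E_b$. The family itself need not be orientable. Isomorphisms of families cover the identity of the base.

Metrics, embeddings, and isotopies in a family are fiberwise, and smooth on the total space. For a closed invariant set $A\subset B$, the phrase \emph{near $A$} means over an invariant open neighborhood of $A$. A structure given near $A$ \emph{extends} if some structure over $B$ agrees with it on a possibly smaller neighborhood. We write $S(V)$ and $D(V)$ for the unit sphere and disk bundles of a Euclidean vector bundle $V$.

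We freely use invariant partitions of unity, tubular neighborhoods, and isotopy extension; see~\cite[Chapter~VI]{Bre}. The slice theorem and parallel transport for an invariant connection give two further facts.
\begin{enumerate}
\item[(F1)] Each orbit $G\cdot b$ has a neighborhood $G\times_{G_b}N$, with $N$ a representation of $G_b$, over which the family is $G\times_{G_b}(N\times E_b)$.
\item[(F2)] If a $G$--family over $B\times\R$ has fiberwise boundary $E\times\R$, then its restrictions to $B\times\{0\}$ and $B\times\{1\}$ are isomorphic rel-boundary.
\end{enumerate}

\begin{lemma}
\label{lem:product}
Let $\mathcal L\subset E$ be an invariant subfamily of unlinks in a $G$--family of $3$--manifolds, and let $B'\to B$ be the finite covering whose points are the link components. There are Euclidean $G$--plane bundles $V_1,V_2$ over $B'$ and an equivariant tubular neighborhood $S(V_1)\times_{B'}D(V_2)\to E$ of $\mathcal L$ inducing the Seifert framings. If $B$ is a point, any two such \emph{product neighborhoods} are equivariantly isotopic after isometric identifications of the $V_i$.
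\end{lemma}

\begin{proof}
Choose, invariantly, a length element of total length $2\pi$ on each circle, a metric on the normal bundle, and a tubular neighborhood map. On each circle, the metric connections for which some Seifert framing is parallel form an affine space. So we can also choose such connections invariantly over $B'$. The length element identifies $\mathcal L$ with some $S(V_1)$, and we let $V_2$ be the bundle of parallel normal sections. Any two sets of choices are joined by a path, along which the $V_i$ can be equivariantly trivialized.
\end{proof}

\subsection{Linear actions}

A metric on a sphere is \emph{round} if it has constant curvature $1$. We rely on the following results.

\begin{theorem}
\label{thm:input}
\leavevmode
\begin{enumerate}
\item A smooth action on $S^3$ of a finite group~\cite{DL}, or of a compact connected Lie group~\cite{MoS,Neu,Or}, is smoothly conjugate to an orthogonal action.
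\item \textup{(Chow--Li~\cite[Corollary~1.1 of the arXiv version]{CL})} For a compact subgroup $H\subset SO(4)$, the inclusion of the group of $H$--equivariant isometries of $S^3$ into $\Diff^H(S^3)$ is a homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:contractible}
Let $H$ act on $S^n$, where $n\in\{2,3\}$, preserving orientation if $n=3$. The space $\Rr^H$ of invariant round metrics is non-empty and weakly contractible.
\end{lemma}

\begin{proof}
A metric $g$ on $S^2$ is conformal to exactly one round metric for which the area measure of $g$ has its center of mass at the origin, and this round metric depends continuously on $g$~\cite{DE,EE}. Thus, for $n=2$, the space $\Rr^H$ is a retract of the convex set of invariant metrics.

Let $n=3$. We first show that $\Rr^H\neq\varnothing$. By Theorem~\ref{thm:input}(1), we may assume that $H$ acts faithfully and that $H^0$ is a non-trivial subgroup of $SO(4)$. There are four cases.

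If $H^0$ is transitive, it contains a copy of $SU(2)$, and so it preserves exactly one round metric. This metric is then $H$--invariant.

Suppose $H^0$ is $SO(3)$ or $T^2$, and fix an $H$--invariant metric. Match a shortest geodesic between the two singular orbits, at constant speed, with a round one having the same isotropy groups. This determines an $H^0$--diffeomorphism to the round sphere. The pulled-back metric is
$$dt^2+\sin^2t\,g_{S^2}\qquad\text{or}\qquad dt^2+\cos^2t\,d\theta_1^2+\sin^2t\,d\theta_2^2.$$
Here $t$ is the rescaled distance from a singular orbit, $\partial_t$ is normal to the orbits in the fixed metric, and the $\theta_i$ are dual to the two isotropy circles. This description does not depend on the geodesic or its direction, so the metric is $H$--invariant.

Suppose $H^0$ is a circle acting freely. Give $S^3/H^0$ an invariant metric of curvature $4$. The connections of constant curvature on this Hopf bundle form an affine space, so one of them is $H$--invariant. Together with fibers of length $2\pi$, these data define an invariant round metric.

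Finally, suppose $H^0$ is a circle that does not act freely. The points with the largest isotropy group in $H^0$ form an $H$--invariant circle. Let $N$ be an invariant tubular neighborhood of it, and let $N'$ be the closure of the complement. Then $N'/H^0$ is a disk with at most one cone point, on which the finite group $H/H^0$ acts linearly in suitable coordinates. The squared radius lifts to an invariant Morse--Bott function, which exhibits $N'$ as a tubular neighborhood of the central orbit. By Lemma~\ref{lem:product},
$$N=S(V_1)\times D(V_2)\qquad\text{and}\qquad N'=D(V_1')\times S(V_2').$$
The two resulting product structures on the torus $\partial N$ have homologous factors. Interpolate linearly between the two product metrics. At each time, the harmonic $1$--forms dual to the factors are point-wise independent, by uniformization, and so define an invariant product structure. The two product structures are therefore equivariantly isotopic, and $S^3\cong\partial(D(V_1)\times D(V_2))$ is linear.

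We may now assume $H\subset SO(4)$. Orthogonal representations with equivariantly diffeomorphic unit spheres are isomorphic. This is de~Rham's theorem~\cite{dR} for finite cyclic groups, and it follows in general by comparing characters on the dense set of elements of finite order. Hence $\Diff^H(S^3)$ acts transitively on $\Rr^H$. The orbit map is a fibration~\cite[Section~5]{CL} whose fiber is the group of equivariant isometries, so Theorem~\ref{thm:input}(2) finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:round}
In a $G$--family with fiber $S^2$ or $S^3$, an invariant round metric given near a closed invariant set $A\subset B$ extends.
\end{lemma}

\begin{proof}
Let $\Rr\to B$ be the bundle of round metrics on the fibers. For a closed subgroup $H\subset G$, the map of fixed sets $\Rr^H\to B^H$ is a fiber bundle, whose fibers are non-empty and weakly contractible by Lemma~\ref{lem:contractible}. Choose a closed invariant codimension-zero submanifold $A'$ that is a neighborhood of $A$ and over which the metric is defined. Then $B$ is obtained from $A'$ by attaching cells $G/H\times D^m$~\cite{Il}. Extending cell by cell gives a continuous invariant section $b\mapsto g_b$ of $\Rr$.

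To make it smooth, we use a rounding map of the kind used in~\cite{BK}. A metric $g'$ on $S^n$ that is sufficiently $C^l$--close to a round one, for a fixed large $l$, has exactly $n+1$ Laplace eigenvalues in $(1,n+1)$. If $f\colon S^n\to\R^{n+1}$ is an $L^2$--orthonormal basis for the sum of their eigenspaces, then $f/|f|$ is a diffeomorphism onto the unit sphere. Let $r(g')$ be the pull-back of the standard metric. The map $r$ does not depend on the basis, commutes with diffeomorphisms, fixes round metrics, and takes smooth families to smooth families.

By (F1), each $g_b$ extends to a smooth invariant metric near $G\cdot b$. On a small enough neighborhood, this metric is as $C^l$--close to $g$ as we like. Patch these metrics, and the given one near $A$, with an invariant partition of unity, and apply $r$.
\end{proof}

We will also use that a $G$--family of conformally standard spheres has an invariant round metric in its given conformal class. Indeed, the round metrics in the class of a fiber form a hyperboloid in a Lorentzian vector space. Local choices can be patched and averaged in the future cone, and then normalized.

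\begin{lemma}
\label{lem:straighten}
Let $E\to B$ be a $G$--family of $3$--spheres with an invariant round metric. Let $V$ be a Euclidean $G$--bundle of rank three over a finite equivariant covering of $B$, and let $\iota\colon D(V)\to E$ be an equivariant embedding over $B$. There is an equivariant isotopy $\iota_s$ from $\iota$ to a conformal embedding, such that on any ball where $\iota$ is conformal, every $\iota_s$ is conformal.
\end{lemma}

\begin{proof}
Consider a ball with center $x=\iota(0)\in E_b$. Let $\sigma\colon T_xE_b\to E_b\setminus\{-x\}$ be inverse stereographic projection, scaled so that $d\sigma_0$ is the identity. Near $0$, put $f=\sigma^{-1}\iota$, and write $df_0=RP$ with $R$ an isometry and $P$ positive symmetric. Concatenate the three isotopies
\begin{align*}
v&\mapsto\iota(sv),&& s\text{ from }1\text{ to }\delta,\\
v&\mapsto\sigma\big(f(s\delta v)/s\big),&& s\text{ from }1\text{ to }0,\\
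v&\mapsto\sigma\big(\delta R((1-s)P+sI)v\big),&& s\text{ from }0\text{ to }1.
\end{align*}
If $\delta$ is a sufficiently small positive invariant function on $B$, then distinct balls stay disjoint. If $\iota$ is conformal on the ball, then $P$ is scalar and all three isotopies are conformal.
\end{proof}

\section{Equivariant $1$--handlebodies and Schottky structures}
\label{sec:handlebodies}

\begin{definition}
\label{def:parted}
A $G$--action on a $4$--dimensional $1$--handlebody is \emph{linearly parted} if, up to equivariant diffeomorphism, one of the following holds.
\begin{enumerate}
\item[(a)] The handlebody is a finite union of $0$--handles $B^4$ and $1$--handles $D^1\times D^3$ permuted by $G$, and the stabilizer of each handle acts orthogonally on it (on each factor, for a $1$--handle).
\item[(b)] The handlebody is $D(V)$ for a Euclidean $G$--bundle $V$ of rank three over a circle.
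\end{enumerate}
\end{definition}

If $G$ is finite, cutting along an orbit of fibers shows that (b) is a special case of (a). We then recover the handle form of~\cite[Definition~3.1]{MS}. Type (b) is needed for actions such as the rotation of the first factor of $S^1\times B^3$.

A \emph{sphere-system} in $Y$ is a finite disjoint union $\Ss$ of co-oriented $2$--spheres that cuts $Y$ into punctured $3$--spheres, called its \emph{pieces}. Parallel and inessential spheres are allowed. By Alexander's theorem, a union of disjoint sphere-systems is a sphere-system. A sphere-system in a family is a subfamily that is a sphere-system in each fiber. We call it \emph{invariant} if $G$ preserves it together with its co-orientation. An invariant sphere-system thus has an invariant collar, with trivial action on the collar coordinate.

\subsection{Hyperbolic fillings}

A \emph{M\"obius structure} on a family of $3$--manifolds is a fiberwise conformal structure for which every point of the total space has a neighborhood with a smooth map to $S^3$ that is conformal on each fiber. By Liouville's theorem, two such charts differ by M\"obius transformations depending smoothly on the base. An embedded $2$--sphere is \emph{round} if it lies in round spheres in these charts. Since it is simply connected, a round sphere has a neighborhood conformal to a neighborhood of the unit sphere in $\R^3$.

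\begin{definition}
A M\"obius structure on a family with fiber $Y$ is a \emph{Schottky structure} if every point of the base has a neighborhood over which there is a round sphere-system, not necessarily invariant.
\end{definition}

\begin{lemma}
\label{lem:filling}
An invariant Schottky structure $c$ on a $G$--family $E$ determines a $G$--family $W(c)$ with fiber $X$ and boundary $E$, with an invariant family of complete hyperbolic metrics on the interiors of the fibers. The construction commutes with pull-back and with change of group.
\end{lemma}

\begin{proof}
Work over a small open subset of the base. Discard spheres from a round sphere-system until $k$ remain and there is a single piece. Capping this piece with round balls gives a simply connected, closed, conformally flat manifold, which is the standard $S^3$ by Kuiper's theorem~\cite{Ku}. So $E_b$ is obtained from the complement of $2k$ disjoint round balls in $S^3$ by pairing the boundary spheres with $k$ M\"obius transformations. The balls and the transformations vary smoothly with $b$.

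These transformations generate a classical Schottky group $\Gamma_b$. If $\Lambda_b$ is its limit set, then $E_b=(S^3\setminus\Lambda_b)/\Gamma_b$. Regard $B^4$ as the closed Poincar\'e ball, and set
$$W(c)_b=(B^4\setminus\Lambda_b)/\Gamma_b.$$
The complement of the $2k$ half-spaces spanned by the balls is a smoothly varying fundamental domain. These quotients therefore form a smooth bundle with fiber $X$.

The space $S^3\setminus\Lambda_b$ is a tree of punctured spheres, so it is the universal cover of $E_b$. A conformal diffeomorphism between fibers thus lifts to a M\"obius transformation. Hence it extends uniquely to a diffeomorphism of the fillings that is isometric on the interiors, and the extension is smooth in parameters. It follows that the local bundles glue, that $G$ acts on the result, and that the construction is natural.
\end{proof}

\subsection{The case of $S^1\times S^2$}
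\label{subsec:cyl}

When $k=1$, the group $\Gamma_b$ is conjugate to the group generated by a map $x\mapsto\lambda Rx$ of $\R^3\setminus0$, with $\lambda>1$ and $R$ orthogonal. Every M\"obius transformation preserving $\{0,\infty\}$ is an isometry of $|dx|^2/|x|^2$. So a Schottky structure contains a canonical metric locally isometric to $\R\times S^2$. Thus, an invariant Schottky structure on $E$ amounts to the following invariant \emph{cylindrical data}:
\begin{itemize}
\item a family of circles $J\to B$, with a length element;
\item an identification $E=S(V)$, where $V\to J$ is a Euclidean bundle of rank three;
\item a metric connection on $V$ along the circles.
\end{itemize}
The fibers of $E\to J$ are round spheres. The hemispheres centered at $0$ in the upper half-space model identify $W(c)$ with $D(V)$.

\subsection{Linearly parted actions are hyperbolic}

\begin{proposition}
\label{prop:parted}
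Let $G$ act on $Y$. Up to $G$--diffeomorphism rel-boundary, the linearly parted fillings of $Y$ are exactly the manifolds $W(c)$, where $c$ is an invariant Schottky structure which, if $k\neq1$, has an invariant round sphere-system.
\end{proposition}

\begin{proof}
For $k=1$, Subsection~\ref{subsec:cyl} shows that every $W(c)$ has type (b). Conversely, every filling of type (b) is some $W(c)$, since it admits an invariant length element and connection.

Suppose that $c$ has an invariant round sphere-system $\Ss$. Its lifts to $S^3\setminus\Lambda$ are disjoint round spheres. They span a locally finite collection of disjoint hyperplanes in $B^4\setminus\Lambda$. A lift of a piece of $\Ss$ is the complement of finitely many disjoint round balls, and every other lifted sphere lies in one of these balls. Cutting along the hyperplanes thus gives the following description of $W(c)$.
\begin{itemize}
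\item[$(*)$] Cap each piece with round balls to get a conformal $3$--sphere. Fill it with a Poincar\'e ball, and remove the half-spaces spanned by the caps. Glue the resulting faces in pairs by the M\"obius extensions of the identifications of their boundaries.
\end{itemize}
Up to equivariant diffeomorphism, removing two such half-balls and gluing the faces is the same as attaching a $1$--handle along the two caps. The stabilizer of a Poincar\'e ball, or of a face, acts on it as a compact group of hyperbolic isometries, and hence orthogonally about a fixed point. So $W(c)$ has type (a).

Conversely, take a filling of type (a). By inserting a $0$--handle in the middle of each $1$--handle, arrange that no element of $G$ exchanges the two ends of a $1$--handle. By Lemma~\ref{lem:straighten}, applied over the finite $G$--set of $0$--handles, we may isotope the attaching maps to be conformal. This does not change the equivariant diffeomorphism type. If $\iota_\pm\colon D^3\to S^3$ are the feet of a $1$--handle, glue their complements by $\iota_-\circ\mathrm{inv}\circ\iota_+^{-1}$, where $\mathrm{inv}$ is inversion in the unit sphere. This produces a $G$--manifold with an invariant Schottky structure $c'$ and an invariant round sphere-system. By $(*)$, the given filling is $G$--diffeomorphic to $W(c')$. Let $c$ be the pull-back of $c'$ to $Y$ under this diffeomorphism.
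\end{proof}

\section{Equivariant Laudenbach--Po\'enaru in families}
\label{sec:main}

The following notion takes the place of a global sphere-system.

\begin{definition}
Let $E\to B$ be a $G$--family with fiber $Y$. A \emph{chart} $(K,\Ss)$ consists of a closed invariant set $K\subset B$, its \emph{support}, and an invariant sphere-system $\Ss$ defined near $K$. An \emph{atlas} is a collection of charts $(K_i,\Ss_i)$ with locally finite supports, such that $\Ss_{i,b}\cap\Ss_{j,b}=\varnothing$ whenever $i\neq j$ and $b\in K_i\cap K_j$. It \emph{covers} the subsets of $\bigcup K_i$.

A M\"obius structure is \emph{adapted} to the atlas at $b$ if, whenever $b\in K_i$, the system $\Ss_i$ is round over a neighborhood of $b$. An invariant Schottky structure is \emph{admissible} if $k=1$, or if it is everywhere adapted to some atlas covering $B$.
\end{definition}

We first deduce the main theorem from two extension results, Lemmata~\ref{lem:extend} and~\ref{lem:rankone}, and then prove them.

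\begin{theorem}
\label{thm:main}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item Every $G$--family $E\to B$ with fiber $Y$ is the fiberwise boundary of a $G$--family $W(E)\to B$ with fiber $X$ in which the action of each $G_b$ on its fiber is linearly parted. The interiors of the fibers carry an invariant smooth family of complete hyperbolic metrics.
\item The fillings can be chosen naturally: for every homomorphism $G'\to G$ of compact Lie groups and every equivariant smooth map $f\colon B'\to B$, the $G'$--families $W(f^*E)$ and $f^*W(E)$ are isomorphic rel-boundary.
\item Any two linearly parted fillings of a $G$--action on $Y$ are $G$--diffeomorphic rel-boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:extend} if $k\neq1$, or Lemma~\ref{lem:rankone} if $k=1$, with $A=\varnothing$. This gives an admissible structure $c$ on $E$. Put $W(E)=W(c)$. Part~(1) follows from Lemma~\ref{lem:filling} and from Proposition~\ref{prop:parted}, applied to each $G_b$.

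Next, let $c_0$ and $c_1$ be two admissible structures on $E$. Consider the family $E\times\R\to B\times\R$, and let $A=B\times\{0,1\}$. Use $c_j$ near $B\times\{j\}$. If $k\neq1$, multiply the supports of an atlas for $c_j$ by $[j-\frac13,j+\frac13]$, for $j=0,1$; together these charts form an atlas covering a neighborhood of $A$. The same two lemmata extend the structure over $B\times\R$. By Lemma~\ref{lem:filling} and (F2), the families $W(c_0)$ and $W(c_1)$ are isomorphic rel-boundary.

Part~(2) follows, because the pull-back of an admissible structure is admissible. For part~(3), Proposition~\ref{prop:parted} identifies the two fillings, rel-boundary, with $W(c_0)$ and $W(c_1)$ for admissible structures over a point.
\end{proof}

\begin{remark}
\label{rmk:gap}
The uniqueness proof in~\cite{MS} rests on their Lemma~4.6, which asserts that any two invariant sphere-systems are disjoint from a third. This fails already for $G=1$ and $k=2$. Let $\Ss$ consist of three non-separating spheres that cut $Y$ into two thrice-punctured spheres. In a suitable basis of $H_2(Y)$, every sphere disjoint from $\Ss$ represents $0$, $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. Let $\Ss'$ be the image of $\Ss$ under a diffeomorphism taking the basis to $(2,1),(3,2)$. A sphere disjoint from both systems is null-homologous, so no sphere-system is disjoint from both. In our proof, an atlas over $\R$ replaces the single intermediate system with a chain of them.
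\end{remark}

\subsection{Constructing atlases}

Call an action of $H$ on $Y$ \emph{exceptional} if the orbits of some circle subgroup are non-zero in $H_1(Y;\R)$. Such an orbit is central in the free group $\pi_1(Y)$, so this happens only when $k=1$. A point $b\in B$ is exceptional if the action of $G_b$ on $E_b$ is. By (F1), the exceptional points form a closed invariant set.

We use the sphere theorem of Meeks and Yau~\cite{MY} in the following form. In a compact Riemannian $3$--manifold $M$ with convex or empty boundary, $\pi_2(M)$ is generated as a $\pi_1(M)$--module by finitely many spheres, each having least area among those outside the submodule generated by its predecessors. Each is embedded or double covers an embedded projective plane. Any two members of any such generating collections have equal or disjoint images.

The unlink in the next lemma will be needed in Section~\ref{sec:pairs}.

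\begin{lemma}
\label{lem:spheres}
Let $H$ act on $Y$ preserving an unlink $L$. If $L=\varnothing$, assume that the action is not exceptional. There is an invariant sphere-system disjoint from $L$, each piece of which contains at most one component of $L$.
\end{lemma}

\begin{proof}
Let $M$ be the exterior of $L$, with an invariant metric having convex boundary. Since $\pi_1(Y)$ is free, $Y$ contains no projective plane. So the theorem above gives embedded spheres $S_1,\dots,S_r$ generating $\pi_2(M)$, all of whose $H$--translates are pairwise equal or disjoint.

Suppose the stabilizer $K$ of some $S_i$ in $H^0$ is a proper subgroup. Then $H^0\times_KS_i\to M$ is a continuous injection of a closed manifold of dimension at least three. By invariance of domain, it is a homeomorphism. Hence $L=\varnothing$, and $Y$ maps $H^0$--equivariantly onto the circle $H^0/K$. Some circle subgroup rotates $H^0/K$, so the action is exceptional, contrary to assumption.

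The translates therefore form a finite invariant union $\Ss$. Replace it with the boundary of an invariant tubular neighborhood, co-oriented outward. Every sphere in $M$ is homologous mod~$2$ to a sum of spheres of $\Ss$. So it has even intersection with every loop or proper arc in $M\setminus\Ss$.

An arc joining two components of $L$ has odd intersection with a splitting sphere. Hence no piece contains two components. The spheres in $M$ span $H_2(Y;\Z_2)$, so a loop in $Y\setminus\Ss$ has even intersection with every sphere in $Y$. Hence no piece contains a sphere that fails to separate it. A capped piece is a connected summand of $Y$, so it must be $S^3$.
\end{proof}

The next lemma is the main topological step. We use area to decide which disks to surger along. This rule involves no choices, so it is equivariant and is consistent between charts.

\begin{lemma}
\label{lem:surgery}
Let $\Aa$ be an atlas, let $\Tt$ be an invariant sphere-system over an invariant open set $O$, and let $C\subset O$ be compact and invariant. There is an atlas that covers $C$ and everything covered by $\Aa$. It is obtained from $\Aa$ by shrinking supports within a compact set $Q\subset O$ and adding finitely many charts supported in $Q$.
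\end{lemma}

\begin{proof}
Choose a smooth invariant function $\tau\colon B\to[0,\frac12]$ with compact support $Q\subset O$ and with $\tau=\frac12$ on $C$. Choose an invariant metric on $\Tt$ in which every sphere has area~$1$.

\emph{Step 1: General position.} Only finitely many charts $(K_i,\Ss_i)$ of $\Aa$ have supports meeting $Q$. Invariant collars give parallel copies $\Ss_i^t$ near $K_i\cap Q$, for $0\leq t\leq\epsilon$, with $\Ss_i^0=\Ss_i$. Take $\epsilon$ so small that the collars of $\Ss_i$ and $\Ss_j$ are disjoint over $K_i\cap K_j\cap Q$ for $i\neq j$.

For $b$ near $K_i\cap Q$, call $t\in(0,\epsilon)$ \emph{good} at $b$ if $\Ss^t_{i,b}$ is transverse to $\Tt_b$ and no circle of their intersection bounds a disk of area exactly $\tau(b)$ in $\Tt_b$. This condition is invariant, and it is open in $(b,t)$. For fixed $b$, the transverse levels are dense by Sard's theorem. As $t$ runs through an interval of transverse levels, each intersection circle sweeps out an annulus, so the areas of the disks it bounds are strictly monotone. Good levels therefore exist at every $b$.

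By compactness, $K_i\cap Q$ is a finite union of compact invariant sets $K_\alpha$, each with a level $t_\alpha$ that is good throughout $K_\alpha$. By openness, we may take the $t_\alpha$ to be distinct. Put $\Ss_\alpha=\Ss_i^{t_\alpha}$. Doing this for every $i$ gives a finite atlas $\{(K_\alpha,\Ss_\alpha)\}$. Goodness and disjointness persist over slightly larger compact invariant neighborhoods $K'_\alpha$ of the $K_\alpha$.

Choose an invariant vector field near $\Tt$ that is tangent to the fibers, positively transverse to $\Tt$, and tangent to each $\Ss_\alpha$ over $K'_\alpha$. Such a field exists because these conditions are convex, invariant, and locally solvable. After rescaling, its flow gives an invariant collar $\Tt\times[-1,1]$ in which, over $K'_\alpha$,
$$\Ss_\alpha\cap(\Tt\times[-1,1])=(\Ss_\alpha\cap\Tt)\times[-1,1].$$

\emph{Step 2: Surgery.} Call a circle $\gamma$ of $\Ss_{\alpha,b}\cap\Tt_b$ \emph{active} if it bounds a disk $D_\gamma\subset\Tt_b$ of area $a_\gamma<\tau(b)$. This disk is unique, since $\tau\leq\frac12$. By goodness, being active is a locally constant condition as $b$ varies. For each active circle, put $h_\gamma=1-a_\gamma$ and
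$$\text{replace}\quad\gamma\times[-h_\gamma,h_\gamma]\quad\text{with}\quad D_\gamma\times\{\pm h_\gamma\}.$$
Call the result $\Ss^*_\alpha$.

Fix $b$, and consider together the disjoint circles coming from all $\alpha$ with $b\in K'_\alpha$. Two active disks have total area less than $1$, so they are nested or disjoint. Every circle $\gamma'$ inside an active disk $D_\gamma$ is itself active, with $h_{\gamma'}>h_\gamma$. Perform the replacements in order of increasing area. When we reach $\gamma$, the block $D_\gamma\times[-h_\gamma,h_\gamma]$ meets the union of the current surfaces exactly in $\gamma\times[-h_\gamma,h_\gamma]$. Each replacement is thus an embedded surgery, and the surfaces $\Ss^*_{\alpha,b}$ are embedded and pairwise disjoint.

Such a surgery takes a sphere-system to a sphere-system. It first cuts a piece along a proper disk, which gives two punctured spheres. It then attaches a $2$--handle to a boundary sphere of a piece, which adds a puncture. The co-orientation extends uniquely over the new disks.

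Round the corners by a fixed small model in invariant collar coordinates. By compactness, this can be done without losing disjointness. Now $\Ss^*_\alpha$ is a smooth invariant sphere-system near $K_\alpha$.

\emph{Step 3: The new atlas.} Take the charts
$$(K_i\cap\tau^{-1}(0),\Ss_i),\qquad(K_\alpha,\Ss^*_\alpha),\qquad(C,\Tt),$$
where $i$ now runs over all of $\Aa$. They cover the required set, and charts of the same kind satisfy the disjointness condition. Where $\tau=0$, no circle is active, so $\Ss^*_\alpha=\Ss_\alpha$ is disjoint from the systems of the first kind. Over $C$, no circle bisects the area of its sphere, so every circle is active and $\Ss^*_\alpha$ is disjoint from $\Tt$. Charts of the first and third kinds have disjoint supports.
\end{proof}

\subsection{Making the spheres round}

\begin{lemma}
\label{lem:single}
Let $\Ss$ be an invariant sphere-system defined over all of $B$, and let $A\subset B$ be closed and invariant. An invariant M\"obius structure $c$ near $A$ in which $\Ss$ is round extends to an invariant M\"obius structure over $B$ in which $\Ss$ is round.
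\end{lemma}

\begin{proof}
We use several finite coverings of $B$, and write $A$ also for its preimage in each of them.

The spheres of $\Ss$ form a $G$--family with fiber $S^2$ over a finite covering of $B$. Near $A$, choose an invariant round metric on them in the class induced by $c$, and extend it by Lemma~\ref{lem:round}. This identifies $\Ss$ with $S(V)$ for a Euclidean $G$--bundle $V$ of rank three.

Near $A$, this identification extends uniquely to a conformal embedding of a neighborhood of $S(V)\subset V$ that takes the outward direction to the co-orientation. Using a partition of unity, extend the image of the radial vector field to an invariant fiberwise field that is positively transverse to all of $\Ss$. Its flow gives an equivariant collar
$$j\colon\{v\in V:1/\rho\leq|v|\leq\rho\}\to E$$
that is conformal near $A$. Here $\rho>1$ is a smooth invariant function on $B$.

Cut $E$ along $\Ss$. Attach two copies of $\{|v|\leq\rho\}$ along $\{1\leq|v|\leq\rho\}$, one by $j$ and one by $j\circ\mathrm{inv}$. The result is a $G$--family $\widehat E$ with fiber $S^3$ over the finite covering of $B$ whose points are the pieces. Stabilizers preserve the orientations of its fibers. Let $\iota$ be the embedding of the attached balls in $\widehat E$.

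Near $A$, the structure $c$ and the flat structures on the balls combine to give a M\"obius structure on $\widehat E$. It is standard on each fiber by Kuiper's theorem. Choose an invariant round metric in this class, and extend it by Lemma~\ref{lem:round} to an invariant round metric $g$ on $\widehat E$. Then $\iota$ is $g$--conformal near $A$.

Let $\iota_s$, for $s\in[0,1]$, be the isotopy of Lemma~\ref{lem:straighten}. Choose a smooth invariant function $\lambda\colon B\to[0,1]$ that vanishes near $A$, and such that $\iota$ is conformal wherever $\lambda<1$. The isotopy $\iota_{\lambda s}$ is constant near $A$, and it ends at an embedding that is conformal everywhere. Extend it to an equivariant ambient isotopy $\Phi_s$ that is the identity near $A$.

Now $\iota$ is conformal for $\Phi_1^*g$. Since inversion is conformal, the conformal class of $\Phi_1^*g$ on the pieces glues to a M\"obius structure on $E$ for which $j$ is conformal. This is the required extension.
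\end{proof}

\begin{lemma}
\label{lem:extend}
Suppose that $B$ has no exceptional points, as is the case when $k\neq1$. Let $A\subset B$ be closed and invariant, and let $\Aa$ be an atlas covering a neighborhood of $A$. Let $c$ be an invariant M\"obius structure near $A$ that is adapted to $\Aa$ at every point of $A$. Then $c$ extends to an invariant Schottky structure that is everywhere adapted to an atlas covering $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spheres} and (F1), every orbit in $B$ has a neighborhood with an invariant sphere-system. Choose a locally finite sequence of such neighborhoods $O_n\subset B\setminus A$, with compact invariant subsets $C_n$ that together contain every point not covered by $\Aa$. Apply Lemma~\ref{lem:surgery} to each in turn. The changes are locally finite, so we obtain an atlas $\{(K_i,\Ss_i)\}$ covering $B$. No new chart has support meeting $A$, so $c$ is still adapted at the points of $A$.

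It now suffices to extend $c$ to an adapted structure near $A\cup C$, for any compact invariant set $C$; we can then exhaust $B$ by such sets. For a non-empty set $I$ of indices, put $K_I=C\cap\bigcap_{i\in I}K_i$. Only finitely many $K_I$ are non-empty, and we treat them in order of decreasing $|I|$.

Let $Z$ be the union of $A$ and the sets already treated. Assume that $c$ is defined near $Z$ and adapted at every point of $Z$. Over some invariant neighborhood $U$ of $K_I$, the union $\bigcup_{i\in I}\Ss_i$ is an invariant sphere-system, and it is round near $Z\cap K_I$. Lemma~\ref{lem:single} gives a structure $c'$ over $U$ in which this union is round, and which agrees with $c$ on an open set $N\supset Z\cap K_I$.

The closed sets $Z\setminus N$ and $K_I\setminus N$ have disjoint invariant neighborhoods, so $c$ and $c'$ glue near $Z\cup K_I$. The result is adapted at the points of $Z$, near which nothing has changed. It is adapted at the points of $K_I\setminus Z$ because, by our choice of order, they lie in no $K_j$ with $j\notin I$.
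\end{proof}

\begin{lemma}
\label{lem:rankone}
If $k=1$, an invariant Schottky structure given near a closed invariant set $A\subset B$ extends to an invariant Schottky structure over $B$.
\end{lemma}

\begin{proof}
Let $F\subset B$ be the closed set of exceptional points. We first extend to a neighborhood of $A\cup F$. Extend the canonical cylindrical metric near $A$ to an arbitrary invariant metric on $E$. Let $\pm\omega_b$ be the harmonic forms representing the generators of $H^1(E_b;\Z)$. They depend smoothly on $b$. Let $O$ be the invariant open set of those $b$ for which $\omega_b$ has no zeros.

Near $A$, the form $\omega_b$ is parallel, so $A\subset O$. For $b\in F$, let $\xi$ generate a circle subgroup of $G_b$ with homologically non-trivial orbits. Then $d(\omega_b(\xi))=\mathcal L_\xi\omega_b=0$, and integrating over an orbit shows that the constant $\omega_b(\xi)$ is non-zero. So $F\subset O$.

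For $b\in O$, the form $\omega_b$ defines a fibration of $E_b$ over a circle $J_b$. This fibration is an isomorphism on $\pi_1$, so its fibers are $2$--spheres. We obtain a $G$--family $E|_O\to J$ of $2$--spheres, which is the given one near $A$. Extend the round metrics on these spheres by Lemma~\ref{lem:round}, and extend the length element and the connection by partitions of unity. These cylindrical data define the structure over $O$.

Choose closed invariant sets $A_1,A_2\subset O$ with $A\cup F\subset\operatorname{int}A_1$ and $A_1\subset\operatorname{int}A_2$. We claim that the family over $B\setminus F$ has an atlas covering $A_2\setminus F$ whose spheres are fibers of $E|_O\to J$.

For $b\in O\setminus F$, the group $G_b$ acts on $J_b$ through a finite group. By (F1) for $J$, each generic $G_b$--orbit in $J_b$ gives an invariant sphere-system over a fixed neighborhood of $G\cdot b$, and distinct orbits give disjoint systems. Cover $A_2\setminus F$ by a sequence of compact invariant subsets of such neighborhoods, locally finite in $B\setminus F$, and treat them in turn. At a point of the next compact set, all but finitely many of the available systems miss the spheres of the earlier charts, and this is an open condition. So we can cover that set by finitely many new charts, using distinct orbits, while preserving disjointness. This proves the claim.

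Our structure is adapted to this atlas. Apply Lemma~\ref{lem:extend} over $B\setminus F$, with the closed set $A_1\setminus F$. The resulting structure glues to the one over $\operatorname{int}A_1$.
\end{proof}

\subsection{Diffeomorphism groups}

\begin{corollary}
\label{cor:split}
For a linearly parted action of a compact Lie group $G$ on $X$, the map $B\Diff^G(X)\to B\Diff^G(Y)$ has a section up to homotopy. Hence, for every $i\geq0$, there is a split exact sequence of groups
$$1\to\pi_i\Diff^G_\partial(X)\to\pi_i\Diff^G(X)\to\pi_i\Diff^G(Y)\to1.$$
\end{corollary}

\begin{proof}
The group $\Diff^G(Y)$ is a separable Fr\'echet manifold, so $B\Diff^G(Y)$ may be taken to be a countable complex. Thickening an exhaustion by finite subcomplexes, we may replace it with the mapping telescope of a sequence of smooth maps $f_n\colon B_n\to B_{n+1}$ between open manifolds. By smooth approximation, the universal bundle is given by smooth $G$--families $E_n\to B_n$, with trivial action on the base, and isomorphisms $E_n\cong f_n^*E_{n+1}$.

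By Theorem~\ref{thm:main}(3), the fibers of $W(E_n)$ are $G$--diffeomorphic to $X$. By Theorem~\ref{thm:main}(2), the given isomorphisms extend to isomorphisms $W(E_n)\cong f_n^*W(E_{n+1})$. These assemble to a bundle over the telescope with structure group $\Diff^G(X)$ whose boundary is the universal bundle. Its classifying map is a section up to homotopy.

The homomorphism $\Diff^G(X)\to\Diff^G(Y)$ is onto by Theorem~\ref{thm:main}(3), and it is a fibration by isotopy extension. The section splits the long exact homotopy sequence of $B\Diff^G_\partial(X)\to B\Diff^G(X)\to B\Diff^G(Y)$.
\end{proof}

\section{Families of equivariant disk-tangles}
\label{sec:pairs}

A \emph{disk-tangle} $\Dd\subset X$ is a finite disjoint union of neatly embedded disks. Its \emph{exterior} is the complement of an open tubular neighborhood, which we take to be invariant when $\Dd$ is. Throughout this section, $L\subset Y$ is a non-empty unlink.

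\begin{definition}
\label{def:pair}
A $G$--pair $(X,\Dd)$ is \emph{linear} if $X$ has a decomposition as in Definition~\ref{def:parted}(a) such that each disk of $\Dd$ is the intersection of a $0$--handle with a linear plane, no $0$--handle contains two disks, and the $1$--handles miss $\Dd$. A \emph{$G$--family of linear pairs} is a $G$--family of pairs in which each fiber is linear for its stabilizer.
\end{definition}

Meier and Scott use a condition phrased in terms of bridge-balls~\cite[Definition~5.4]{MS}. Their uniqueness proof passes through a linear parting of the exterior of a disk~\cite[Lemma~5.8]{MS}. We borrow this idea, and take a parting of the exterior as our hypothesis for uniqueness.

\begin{lemma}
\label{lem:exterior}
The exterior of a linear pair is linearly parted. If $G$ is finite, a linear pair is linearly parted as a pair in the sense of~\cite{MS}.
\end{lemma}

\begin{proof}
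Consider a $0$--handle $D(V_1\oplus V_2)$ with stabilizer $H$ that contains the disk $D(V_1)$. The half-balls $D(V_1\oplus\R_{\geq0}w)$, for $w\in S(V_2)$, fiber the exterior of this disk and identify it with $S(V_2)\times D(V_1\oplus\R)$. If there are no $1$--handles, the exterior therefore has type (b).

Otherwise, the centers of the feet of the $1$--handles on this $0$--handle form a non-empty finite $H$--invariant set disjoint from $V_1$. So $H$ acts on $V_2$ through a finite group. After shrinking the feet, we can choose an $H$--orbit of half-balls that misses them. Do this equivariantly for all the disks. Cutting the exterior along these half-balls gives a decomposition of type (a).

For finite $G$, in either case, such orbits of half-balls are the bridge-balls required in~\cite{MS}.
\end{proof}

\begin{lemma}
\label{lem:model}
Every $G$--action on $(Y,L)$ bounds a linear pair.
\end{lemma}

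\begin{proof}
Cut along the sphere-system of Lemma~\ref{lem:spheres} and cap off with linear balls. We get a union of $3$--spheres, each containing at most one component $U$ of $L$. This component is unknotted, since a spanning disk can be surgered off the sphere-system. By Lemma~\ref{lem:contractible}, the stabilizer $H$ of each $3$--sphere acts linearly on it. We claim that $U$, when present, can be taken to be a great circle.

Form the double cover branched along $U$, using a product neighborhood to define its smooth structure. The lifts of the elements of $H$ form a compact Lie group in which the deck involution is central. By Lemma~\ref{lem:contractible}, the cover is a linear sphere $S(V_1\oplus V_2')$, where $V_1$ and $V_2'$ are the $+1$ and $-1$ eigenspaces of this involution. By uniqueness of tubular neighborhoods, we may assume that the lifted neighborhood is the standard one. The quotient pair is then $(S(V_1\oplus V_2),S(V_1))$, where $S(V_2)=S(V_2')/\pm1$. This proves the claim.

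Fill each $3$--sphere with a linear ball and each great circle with a linear disk, and attach $1$--handles along the pairs of caps.
\end{proof}

\begin{theorem}
\label{thm:pairs}
Let $G$ be a compact Lie group, and let $L\subset Y$ be a non-empty unlink.
\begin{enumerate}
\item Every $G$--family of pairs with fiber $(Y,L)$ bounds a $G$--family of linear pairs.
\item An invariant disk-tangle $\Dd\subset X$ with boundary $L$ forms a linear pair if and only if its exterior is linearly parted. Any two linear pairs bounded by the same $G$--pair $(Y,L)$ are $G$--diffeomorphic rel-boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(E,\mathcal L)$ be a $G$--family with fiber $(Y,L)$, where $L$ has $m$ components. Choose a product neighborhood $S(V_1)\times D(V_2)$ of $\mathcal L$ by Lemma~\ref{lem:product}, and replace it with $D(V_1)\times S(V_2)$; all products here are fiberwise. This $0$--surgery produces a $G$--family $E'$ with fiber $\#^{k+m}(S^1\times S^2)$. Attach the $2$--handles $D(V_1)\times D(V_2)$ to $W(E')$ along $D(V_1)\times S(V_2)$. Together with the cocores $D(V_1)\times0$, this gives a $G$--family of pairs with boundary $(E,\mathcal L)$.

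Over a point, call a filling of $(Y,L)$ \emph{standard} if it arises in this way from some product neighborhood and some linearly parted filling of the surgered manifold. By the uniqueness statements in Lemma~\ref{lem:product} and Theorem~\ref{thm:main}(3), any two standard fillings are $G$--diffeomorphic rel-boundary.

Suppose that $(X,\Dd)$ has boundary $(Y,L)$ and a linearly parted exterior. A compact group acts linearly on a $2$--disk, and an equivariant vector bundle over a linear disk is a product. So each disk of $\Dd$ has a neighborhood $D(V_1)\times D(V_2)$, and these can be chosen equivariantly. They induce the Seifert framing on $L$, because $H_2(X)=0$. Hence $(X,\Dd)$ is standard.

By Lemma~\ref{lem:exterior}, every linear pair is therefore standard. A linear pair exists by Lemma~\ref{lem:model}, so by uniqueness every standard filling is linear. This proves~(2). Each fiber of the family constructed above is standard for its stabilizer, which proves~(1).
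\end{proof}

\section{Open Questions}
\label{sec:questions}

We have kept the convention of~\cite{MS} that stabilizers preserve orientation, because Theorem~\ref{thm:input}(2) is stated in~\cite{CL} for subgroups of $SO(4)$. The surgery in Lemma~\ref{lem:surgery} uses only co-orientations, and we expect Theorem~\ref{thm:main} to hold without this convention.

Our proof connects any two admissible structures, but for $k\geq2$ it does not treat arbitrary families of Schottky structures.

\begin{question}
Let $G$ act on $Y$. Is the space of all invariant Schottky structures on $Y$ weakly contractible?
\end{question}

For a general reducible $3$--manifold, Boyd, Bregman, and Steinebrunner~\cite{BBS2} associate to each bundle a bundle of its irreducible summands. Schottky structures are no longer available in that setting.

\begin{question}
Is every $G$--family of closed $3$--manifolds joined to a $G$--family of its irreducible summands by a natural $G$--family of $4$--dimensional compression bodies?
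\end{question}

\end{document}
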